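\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Single Clasp Expansions for Rank 2 Lie Algebras\\ by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of D.~Kim's single clasp expansion for
$\mathcal{U}_q(\mathfrak{sl}(3,\mathbb{C}))$. The clasp of weight $(a,b)$
is the clasp of weight $(a,b-1)$ followed by one row of two-term factors.
This is checked on three strands, and multiplying out the row gives Kim's
coefficients as telescoping products. We deduce his double clasp expansion.
The same method gives his expansions of the clasps of weight $(n,0)$ and
$(0,n)$ for $\mathcal{U}_q(\mathfrak{sp}(4))$.
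\end{abstract}

\section{Introduction}

The quantum invariants of Reshetikhin and Turaev~\cite{RT} can be computed
with planar diagrams once one has the projections onto irreducible
representations. For $\mathfrak{sl}(2,\mathbb{C})$ these are the idempotents
of Jones~\cite{Jones} and Wenzl~\cite{Wenzl}. Wenzl's recursion contains two
copies of the previous idempotent. A recursion with only one copy in each
term, a \emph{single clasp expansion}, appears in Frenkel and
Khovanov~\cite{FK}; see also~\cite{Morrison}. Kuperberg~\cite{Ku} extended
the diagrams to rank $2$, where the projections are called \emph{clasps}.
Formulas for the $\mathfrak{sl}(3,\mathbb{C})$ clasps were given by him and
by Ohtsuki and Yamada~\cite{OY}.

The main result of Kim's thesis~\cite[Theorem 2.8]{K1}, published
in~\cite{K2}, is the single clasp expansion of an arbitrary
$\mathfrak{sl}(3,\mathbb{C})$ clasp. His proof computes the dimension of an
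invariant space, identifies a basis of webs, and solves a linear system up to
a scalar. The scalar is then found by following systems of paths, called
stems, through a large honeycomb web. Later work of Elias~\cite{Elias} and
Bodish~\cite{Bodish} concerns triple clasp expansions, which are different
formulas.

We show that Kim's double sum is a product. One strand crosses all the
others, and each crossing is replaced by a combination of two webs. The clasp
property of this product is a statement about three strands, and the product
is normalized from the start. The proof needs no dimension formula for the
invariant space, no basis, no rank computation and no stems. What remains of
Kim's linear system is three scalar identities, all consequences of
$[k-1]-[2][k]+[k+1]=0$.

The idea of such a product comes from the fusion procedure for the
Yang--Baxter equation~\cite{Jimbo}. The closest earlier formulas are those
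for the symmetrizers of the Hecke and BMW algebras in Isaev and
Ogievetsky~\cite[Section 3]{IO}. They are the one-row forms of
equations~\eqref{row} and~\eqref{rowsp} below. For the walled Brauer algebra
see~\cite{BO,ST}. Elias~\cite{Elias} has stressed the use of clasps whose
source and target are ordered differently. Our contribution is the
factorization~\eqref{row} of the two-row clasp in webs, and the derivation of
Kim's expansions from these products.

Sections~\ref{prelim} and~\ref{single} contain the whole proof of the main
theorem. In section~\ref{double} we deduce the double clasp
expansion~\cite[Theorem 2.10]{K1}. In section~\ref{sp4} we treat both
$\mathfrak{sp}(4)$ expansions~\cite[Theorems 2.16 and 2.18]{K1} at once.
We do not discuss the applications to trihedron coefficients in~\cite{K1}.

\subsection{Preliminaries}\label{prelim}

We work over $\mathbb{C}(q^{1/2})$ and put
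$[k]=(q^{k/2}-q^{-k/2})/(q^{1/2}-q^{-1/2})$, so that $[0]=0$.
A \emph{word} is a tensor product of fundamental representations, and its
\emph{weight} is the sum of their highest weights. By
Kuperberg~\cite[Sections 4--6]{Ku}, the morphisms between words are the
linear combinations of webs, modulo his relations. The product $fg$ is $f$
placed on top of $g$. A subscript $k$ on a map of two strands means that it
is applied to strands $k$ and $k+1$, counted from the left.

The clasp $P_u$ of a word $u$ of weight $\lambda$ is the projection onto its
unique summand $V_\lambda$, the \emph{top summand}. On each pair of adjacent
strands we fix \emph{lowering maps} $Z$ whose common kernel is the top summand
of that pair. For $\mathfrak{sl}(3,\mathbb{C})$, with fundamental
representations $+$ and $-$, these are the trivalent vertex on two equal
strands and the cap on two opposite strands. We use the two standard
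properties of clasps.

\begin{itemize}
\item[(P1)] If $u$ and $u'$ have the same weight, then $gP_u=P_{u'}g$ for
every $g\colon u\to u'$. A clasp absorbs the clasps of its subwords, and
$Z_kP_u=0$. On either side, a clasp kills every morphism that factors through
a word of lower weight.
\item[(P2)] Let $u$ be $-^b+^a$ for $\mathfrak{sl}(3,\mathbb{C})$, or a power
of one fundamental representation of $\mathfrak{sp}(4)$. If $Z_kf=0$ for all
lowering maps $Z_k$ of $u$, then $P_uf=f$.
\end{itemize}

Property (P1) is Schur's lemma. Property (P2) says that the annihilation axiom
characterizes the clasp; for $\mathfrak{sl}(3,\mathbb{C})$
see~\cite[Section 7]{Ku}. Here is the reason in all cases. At $q=1$ the common
kernel of the $Z_k$ consists of the traceless tensors that are symmetric in
each block of equal letters. This space is $V_\lambda$
\cite[Sections 13.2, 17.3, 19.5]{FH}. For generic $q$ the kernel cannot have
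larger dimension, and it contains $V_\lambda$.

For maps defined on three strands, we write $f\equiv g$ if $f-g$ is a sum of
terms $hZ_1$, each having a lowering map on the first two strands at the
bottom.

\begin{lem}\label{rowlem}
Let $u$ be a word of length $n-1$, let $S=P_u\otimes 1$, and let
$F=R_1R_2\cdots R_{n-1}S$, where $R_k$ acts on strands $k$ and $k+1$.
Suppose that the target $u'$ of $F$ is as in \textup{(P2)}, and that all its
lowering maps satisfy
\[
Z_1R_1=0,\qquad Z_kR_{k-1}R_k\equiv 0\quad(2\le k\le n-1),
\]
the congruence being read on strands $k-1,k,k+1$. Then $F=P_{u'}F$.
\end{lem}

\begin{proof}
Clearly $Z_1F=0$. For $k\ge2$, move $Z_k$ down past $R_1\cdots R_{k-2}$.
On passing $R_{k-1}R_k$ it leaves a lowering map on strands $k-1,k$ at the
bottom of each term. This map slides past $R_{k+1}\cdots R_{n-1}$ and kills
$S$. Thus $Z_kF=0$ for all $k$, and (P2) applies.
\end{proof}

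\section{Clasp Expansions for $\mathcal{U}_q(\mathfrak{sl}(3,\mathbb{C}))$}

Kuperberg's relations say that a circle is $[3]$, a bigon is $-[2]$ times a
strand, and a square is the sum of its two splittings. Let $Y$ be the vertex
that merges two equal strands, and let $C$ be a cap. Their reflections in a
horizontal line are $Y^*$ and the cup $C^*$. We use the webs
\begin{gather*}
E=Y^*Y\colon(-,-)\to(-,-),\qquad H\colon(+,-)\to(-,+),\\
U=C^*C\colon(+,-)\to(-,+),\qquad U'=C^*C\colon(+,-)\to(+,-),
\end{gather*}
where $H$ consists of two vertices joined by a horizontal edge. The numbers
$r_k=[k]/[k+1]$ satisfy
\begin{equation}\label{rec}
1-[2]r_k+r_{k-1}r_k=0\qquad(k\ge1).
\end{equation}
Throughout this section $a\ge0$, $b\ge1$ and $n=a+b$.

\subsection{The Single Expansion of a Non-segregated Clasp of Weight $(a,b)$}
\label{single}

Put $P=P_{-^b+^a}$ and $S=P_{-^{b-1}+^a}\otimes1$, where the extra strand has
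sign $-$. The non-segregated clasp from $-^{b-1}+^a-$ to $-^b+^a$ is
$PH_b\cdots H_{n-1}$. For $1\le i\le b$ and $0\le j\le a$ put
\[
D_{ij}=(E_{b-i+1}\cdots E_{b-1})\,(H_b\cdots H_{b+j-1})\,
(U_{b+j}\cdots U_{n-1})\,S,
\]
where empty products are $1$. The expansion has the form
\begin{equation}\label{exp}
PH_b\cdots H_{n-1}=\sum_{i=1}^{b}\sum_{j=0}^{a}a_{ij}D_{ij}.
\end{equation}
Kim draws this equation with the last bottom endpoint bent up to the top
right. Then $D_{ij}$ is the clasp of weight $(a,b-1)$ with one extra arc above
it. The arc crosses $i-1$ strands of sign $-$ and $j$ strands of sign $+$,
and each crossing is replaced by a pair of vertices. Other orders of the
strands below the smaller clasp are obtained by attaching $H$'s to both sides.

\begin{thm}[Kim]\label{main}
Equation~\eqref{exp} holds with
\[
a_{ij}=\frac{[b-i+1]}{[b]}\,\frac{[b+j+1]}{[a+b+1]}.
\]
\end{thm}

\begin{proof}
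Define
\[
R_k=1+r_kE_k\quad(1\le k<b),\qquad R_k=H_k+r_{k+1}U_k\quad(b\le k<n).
\]
We shall prove that
\begin{equation}\label{row}
PH_b\cdots H_{n-1}=R_1R_2\cdots R_{n-1}S.
\end{equation}

First we check the hypotheses of lemma~\ref{rowlem}. If $b\ge2$, then
$YR_1=(1-[2]r_1)Y=0$. If $b=1$, then $CR_1=([3]r_2-[2])C=0$. For
$2\le k\le n-1$ we renumber the strands $k-1,k,k+1$ as $1,2,3$. There are
three cases. In each of them the last equality of the displayed list is the
square relation, and the others are isotopies, bigons or circles.

\smallskip\noindent
\emph{Case $k<b$.} The bottom word is $(-,-,-)$, and
\[
Y_2E_1\equiv0,\qquad Y_2E_2=-[2]Y_2,\qquad Y_2E_1E_2=Y_2+C^*CY_1.
\]
Hence $Y_2(1+r_{k-1}E_1)(1+r_kE_2)\equiv(1-[2]r_k+r_{k-1}r_k)Y_2=0$.

\smallskip\noindent
\emph{Case $k>b$.} The bottom word is $(+,+,-)$. Let $N=Y^*C_2$, which caps
the last two strands and splits the first. Then
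\[
U_1H_2=C_1^*YY_1,\quad Y_2U_1U_2=N,\quad Y_2H_1U_2=-[2]N,\quad
Y_2H_1H_2=N+Y_1.
\]
Hence
$Y_2(H_1+r_kU_1)(H_2+r_{k+1}U_2)\equiv(1-[2]r_{k+1}+r_kr_{k+1})N=0$.

\smallskip\noindent
\emph{Case $k=b$.} The bottom word is $(-,+,-)$, and
\[
C_2U_2=[3]C_2,\qquad C_2H_2=C_2E_1U_2=-[2]C_2,\qquad C_2E_1H_2=C_2+C_1.
\]
Hence $C_2(1+r_{b-1}E_1)(H_2+r_{b+1}U_2)$ is congruent to $C_2$ times
\[
-[2]+[3]r_{b+1}+r_{b-1}-[2]r_{b-1}r_{b+1}
=([2]-r_{b-1})([2]r_{b+1}-1)-r_{b+1}.
\]
By~\eqref{rec} the two factors on the right are $1/r_b$ and $r_br_{b+1}$, so
this is zero.

\smallskip
By lemma~\ref{rowlem}, the right side of~\eqref{row} is unchanged when $P$ is
placed on top of it. But $P$ kills every term that contains an $E$ or a $U$,
and it absorbs $S$. Only $PH_b\cdots H_{n-1}$ is left, which
proves~\eqref{row}.

Now multiply out~\eqref{row}. A term vanishes if it takes $E_k$ from $R_k$
and $1$ from $R_{k+1}$, or $U_k$ from $R_k$ and $H_{k+1}$ from $R_{k+1}$.
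Indeed, $E_k$ and $U_kH_{k+1}$ both have $Y_k$ at the bottom, and $Y_k$ slides
down to kill $S$. The remaining terms are exactly the $D_{ij}$, and the
coefficient of $D_{ij}$ is
\[
(r_{b-i+1}\cdots r_{b-1})(r_{b+j+1}\cdots r_n)
=\frac{[b-i+1]}{[b]}\,\frac{[b+j+1]}{[n+1]}.\qedhere
\]
\end{proof}

The case $a=0$ is the expansion of a one-row clasp.

\begin{rem}\label{unique}
The coefficients are unique, although the proof does not need this. In the
bent picture the arc of $D_{ij}$ ends at the positions $s=b-i+1$ and
$t=b+j+1$. Apply $D_{ij}$ to the product of highest weight vectors. Consider
the coefficient of the tensor with middle weight vectors at positions
$s'\le b<t'$ and highest weight vectors elsewhere. It is zero unless
$s\le s'$ and $t'\le t$, because the strands outside the arc are vertical.
It is nonzero for $(s',t')=(s,t)$, because each pair of vertices exchanges the
two weight vectors with a nonzero coefficient. So the $D_{ij}$ are linearly
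independent.
\end{rem}

\subsection{The Double Expansion of a Segregated Clasp of Weight $(a,b)$}
\label{double}

Now put $S=P_{+^a-^{b-1}}\otimes1$. The web $G=H_{n-2}\cdots H_a$ moves the
last $+$ to position $n-1$, and Kim's honeycomb web is $W=G^*U'_{n-1}G$. The
expansion has the form
\begin{equation}\label{exp2}
P_{+^a-^b}=S+\alpha\,SE_{n-1}S+\beta\,SWS.
\end{equation}
The second term is absent if $b=1$, and the third is absent if $a=0$.

\begin{thm}[Kim]
Equation~\eqref{exp2} holds with
\[
\alpha=\frac{[b-1]}{[b]},\qquad\beta=-\frac{[a]}{[b][a+b+1]}.
\]
\end{thm}

\begin{proof}
The square relation gives $H^*H=1+U'$, and similarly for $HH^*$. So on top
summands $H$ and $H^*$ are inverse isomorphisms. Conjugating by them, we
identify the algebras $\mathrm{End}(\mathrm{im}\,P_u\otimes-)$ for all words
$u$ of weight $(a,b-1)$. By Schur's lemma the identification involves no
choice. For any such $u$ write $S=P_u\otimes 1$. Let $\mathbf E$ be the
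element $SE_{n-1}S$ for $u$ ending in $-$, and let $\mathbf U$ be
$SU'_{n-1}S$ for $u$ ending in $+$. The claim is that
$P_{u-}=1+\alpha\mathbf E+\beta\mathbf U$.

We use induction on $a$. If $a=0$, place $S$ on top of~\eqref{row}; it absorbs
$R_1,\dots,R_{n-2}$, and the claim follows. If $a\ge1$, take
$v=-^{b-1}+^{a-1}$ and $u=v+$. In~\eqref{row}, a copy of $P_v$ can be drawn
out of $S$ and past $R_{n-1}$. The factors $R_1\cdots R_{n-2}$ and this copy
form the right side of~\eqref{row} for the weight $(a-1,b)$. Cancelling the
$H$'s, we get
\[
P_{v+-}=S\,H^*_{n-1}\,(P_{v-}\otimes1)\,(H_{n-1}+r_nU_{n-1})\,S.
\]
Substitute the three terms of $P_{v-}$ given by induction. The copies of $P_v$
are absorbed by $S$. The $H$'s that reorder $v$ commute with the maps on the
last two strands, so in each term we may order $v$ as we please. Number the
last three strands $1,2,3$.
\begin{itemize}
\item The identity contributes $H^*(H+r_nU)=1+(1-[2]r_n)U'$.
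\item The term with $E$ contributes $r_{b-1}(\mathbf E+r_n\mathbf U)$.
Indeed, $H_2^*E_1H_2$ and $H_1E_2H_1^*$ are the same hexagon. Also
$H_2^*E_1U_2=(C_2^*+C_1^*)C_2$ by the square relation, and $S$ kills $C_1^*$.
\item The term with $U'$ contributes nothing, because
$H_2^*C_1^*=Y_1^*Y^*$ and $S$ kills $Y_1^*$.
\end{itemize}
Thus $\alpha=r_{b-1}$. By~\eqref{rec} and the identity
$[b][n-1]-[b-1][n]=[a]$,
\[
\beta=1-[2]r_n+r_{b-1}r_n=r_n(r_{b-1}-r_{n-1})=-\frac{[a]}{[b][n+1]}.
\qedhere
\]
\end{proof}

\section{Clasp Expansions for $\mathcal{U}_q(\mathfrak{sp}(4))$}\label{sp4}

Let $V$ be the single or the double strand, let $P_n$ be the clasp of
$V^{\otimes n}$, and put $S=P_{n-1}\otimes1$. Let $C$ be the cap and $U=C^*C$.
For single strands the tetravalent vertex is $X=I-U$, where $I$ consists of
two vertices joined by a vertical double edge.\footnote{This sign is the one
for which the local relations in~\cite[Section 2.4]{K1} hold. The figure
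defining the vertex there shows the opposite sign.} For double strands, $X$ is
a square of single edges with four double legs. In both cases $X$ is invariant
under a quarter turn; for single strands this is Kuperberg's relation between
$I$ and its rotation. We use the following data.
\[
\begin{array}{c|ccccc}
 & w & c & \delta & \kappa & \psi(t)\\ \hline
\text{single} & q^{1/2} & [2] & -[6][2]/[3] & [6]/[3] & [2t]/[t]\\
\text{double} & q & [2]^2 & [6][5]/([3][2]) & -[5] & [2t-1]
\end{array}
\]
Put $x=X/c$ and $\tau=w+w^{-1}$. A circle has the value $\delta$, and
$Cx=\kappa C$. For single strands the latter follows from $CI=0$. For double
strands, capping the square creates a face with one single and one double
edge, which is $1+[6][2]/[3]=[5]$ by the relation for $I$. What is left is a
bigon, which is $-[2]^2$.

We also use the crossing of~\cite[Section 4]{Ku}, which up to sign and mirror
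image is
\[
T=w+x+w^{-1}U.
\]
It is the $R$-matrix of $V\otimes V$, so a strand slides over any web. The
module $V\otimes V$ has three summands. On the top summand $T$ acts by $w$,
and on the other nontrivial summand it acts by $-w^{-1}$. Let $y$ be the
projection onto the latter. Then $yU=0$ and $yx=-\tau y$, and $x$ is a
combination of $y$ and $U$. Our lowering maps are $C$ and $y$.

For $0\le i<j\le n$ put
\[
D_{ij}=(X_{n+1-j}\cdots X_{n-1-i})\,(U_{n-i}\cdots U_{n-1})\,S.
\]
This is Kim's web with an arc joining the $i$-th and $j$-th points from the
right, where the point $0$ is the last bottom endpoint. The expansion has the
form
\begin{equation}\label{expsp}
P_n=\sum_{i=0}^{n-1}\sum_{j=i+1}^{n}a_{ij}D_{ij}.
\end{equation}

\begin{thm}[Kim]\label{spthm}
Equation~\eqref{expsp} holds with
\begin{align*}
a_{ij}&=[2]^{i-j+1}\,\frac{[n+1][n-j+1][2n-2i+2]}{[n][2n+2][n-i+1]}
&&\text{for the weight }(n,0),\\
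a_{ij}&=[2]^{2(i-j+1)}\,\frac{[2n+1-2i][2n-2j+2]}{[2n][2n+1]}
&&\text{for the weight }(0,n).
\end{align*}
\end{thm}

\begin{proof}
Put $\{k\}=(w^k-w^{-k})/(w-w^{-1})$ and
\[
s_k=\frac{\{k\}}{\{k+1\}},\qquad p_k=\frac{\psi(k+1)}{\psi(k+2)},\qquad
R_k=1+s_k(x_k+p_kU_k).
\]
Both $\{k\}$ and $\psi(k)$ are linear combinations of $w^k$ and $w^{-k}$.
Hence $s_k$ and $p_k$ satisfy~\eqref{rec} with $\tau$ in place of $[2]$. We
shall prove that
\begin{equation}\label{rowsp}
P_n=R_1R_2\cdots R_{n-1}S.
\end{equation}

On three strands, rotating $x$ gives $U_1x_2=U_1U_2x_1$ and
$x_1U_2=x_2U_1U_2$. So $x_1$, $U_1$ and $U_1x_2$ are congruent to $0$. With
$M=y_2U_1U_2$, the lowering maps act on the other six products as follows,
modulo $\equiv$.
\[
\begin{array}{c|cccccc}
 & 1 & x_2 & U_2 & x_1x_2 & x_1U_2 & U_1U_2\\ \hline
C_2 & C_2 & \kappa C_2 & \delta C_2 & \mu C_2 & \kappa C_2 & C_2\\
y_2 & y_2 & -\tau y_2 & 0 & y_2+M & -\tau M & M
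\end{array}
\]
Here $\mu=-(w^2+w^{-2}+\tau\kappa+\delta)$. Only the column $x_1x_2$ is not
immediate. It follows from the other five, because sliding gives
$Z_2T_1T_2\equiv0$, while
\[
T_1T_2\equiv w^2+wx_2+U_2+x_1x_2+w^{-1}x_1U_2+w^{-2}U_1U_2.
\]

Apply the table to $R_kR_{k+1}$. The row of $y_2$ gives
\[
(1-\tau s_{k+1}+s_ks_{k+1})\,y_2
+s_ks_{k+1}(1-\tau p_{k+1}+p_kp_{k+1})\,M=0.
\]
The row of $C_2$ gives $\Phi(k)C_2$ divided by $\{k+2\}\psi(k+3)$, where
\begin{align*}
\Phi(k)={}&\{k+2\}\psi(k+3)
+\{k+1\}\bigl(\kappa\psi(k+3)+\delta\psi(k+2)\bigr)\\
&+\{k\}\bigl(\mu\psi(k+3)+\kappa\psi(k+2)+\psi(k+1)\bigr).
\end{align*}
This is a linear combination of $w^{2k}$, $1$ and $w^{-2k}$. The coefficients
of $w^{\pm2k}$ are multiples of $w^2+w^{-2}+\tau\kappa+\delta+\mu=0$.
Therefore
\[
\Phi(k)=\Phi(0)=(\tau+\kappa)\psi(3)+\delta\psi(2)=0,
\]
since $\tau+\kappa$ is $[4]$ for single strands and $-[6]/[2]$ for double
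strands. Finally $yR_1=(1-\tau s_1)y=0$, and
$CR_1=\Phi(0)C/(\tau\psi(3))=0$.

By lemma~\ref{rowlem} we may place $P_n$ on top of the right side
of~\eqref{rowsp}. It kills every $x_k$ and $U_k$, which proves~\eqref{rowsp}.

Multiply out the product. The consecutive choices $x_k\cdot1$, $U_k\cdot1$ and
$U_kx_{k+1}$ kill $S$. So each remaining term consists of $1$'s, then $x$'s,
then $U$'s, and is a multiple of some $D_{ij}$. The coefficient of $D_{ij}$ is
\[
c^{\,i-j+1}(s_{n+1-j}\cdots s_{n-1})(p_{n-i}\cdots p_{n-1})
=c^{\,i-j+1}\,\frac{\{n+1-j\}}{\{n\}}\,\frac{\psi(n+1-i)}{\psi(n+1)}.
\]
The two rows of data give the two stated formulas.
\end{proof}

The coefficients are again unique. The argument of remark~\ref{unique}
applies, with the second highest weight vector at the left end of the arc and
the vector of opposite weight at the right end.

\begin{cor}
For $n\ge2$ we have $P_n=S+a_{12}\,SU_{n-1}S+a_{02}\,SX_{n-1}S$, with the
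coefficients of theorem~\ref{spthm}.
\end{cor}

\begin{proof}
Place $S$ on top of~\eqref{rowsp}. It absorbs $R_1,\dots,R_{n-2}$, so
$P_n=SR_{n-1}S$.
\end{proof}

\end{document}
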